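\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{organization*}{Organization}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}_a}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Prm}{\operatorname{Prime}}
\renewcommand{\epsilon}{\varepsilon}

\title[Prime factors of infinite products]{Prime factors of infinite product pyramids and their applications}
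\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Pyramid, infinite product, Poincar\'e constant, metric measure foliation}

\begin{document}

\begin{abstract}
The infinite $\ell_2$-product of a metric measure space is a pyramid in the sense of Gromov. Esaki, Kazukawa and Mitsuishi showed that the infinite product of an interval is not Gaussian. We classify the infinite products of all compact spaces and of all spaces with a logarithmic Sobolev inequality. Such a product factors into a Gaussian part, determined by the Poincar\'e constant, and at most countably many canonical primes, which are quotients of the original space. As applications, no compact manifold has a Gaussian infinite product, and the infinite products of the interval, the spheres and the projective spaces are distinct at all scales. We also show that the factorization can fail in the presence of exponential tails.
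\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper studies how much of a space is remembered by its infinite product. We begin with a short review of the setting.

A \emph{pm-space} $X=(X,d_X,m_X)$ is a complete separable metric space carrying a Borel probability measure. We always replace $X$ by the support of $m_X$. Let $\cX$ be the set of isomorphism classes of pm-spaces, and let $*$ be the one-point space. A measure-preserving $1$-Lipschitz map $X\to Y$ is called a \emph{domination}, and we write $Y\prec X$ if one exists. A \emph{pyramid} is a non-empty subset of $\cX$ which is directed and downward-closed for $\prec$ and closed in Gromov's box topology. Pyramids form a compactification $\Pi$ of $\cX$ with the concentration topology (\cite{G}, \cite{S}).

Let $X^n$ be the $n$-fold product of $X$ with the $\ell_2$-metric and the product measure. The \emph{infinite product} $X^\infty$ is the box closure of the set of spaces dominated by some $X^n$. The basic examples come from the unit interval $I$ and from the Gaussian line $\Gamma^1_{\sigma^2}$ of variance $\sigma^2$. The infinite product of the latter is written $\Gamma^\infty_{\sigma^2}$, and we omit the subscript if $\sigma=1$. Two pyramids are \emph{similar} if one is a rescaling of the other.

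Esaki, Kazukawa and Mitsuishi \cite{EKM} extended the variance $V$ and the Poincar\'e constant $C_{2,2}$ to pyramids, and proved that $I^\infty$ and $\Gamma^\infty$ are not similar. Since then, Shioya and Yokota \cite{SY} have separated $\Gamma^\infty$ and its two Hopf quotients, and Cacciatori, Shioya, Ursino and Yokota \cite{CSUY} have shown that the limits of several classical groups are Gaussian. These results concern particular pyramids. Gigli, Suzuki and Vincini \cite{GSV} represent every pyramid by an extended metric measure space, uniquely if the pyramid is concentrated. However, $X^\infty$ is not concentrated unless $X=*$ (\cite[Proposition 7.37]{S}). We consider the general problem.

\begin{question}\label{q:main}
For which pm-spaces $X$ and $Y$ do we have $X^\infty=Y^\infty$?
\end{question}

We first determine the largest Gaussian pyramid inside $X^\infty$.

\begin{theorem}\label{thm:poincare}
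Let $X$ be any pm-space and $\sigma=C_{2,2}(X)$. Then
\[
\sqrt{V(X^\infty)}=C_{2,2}(X^\infty)=\sigma .
\]
We have $\Gamma^\infty_{\sigma^2}\subset X^\infty$ if $\sigma<\infty$, and $X^\infty=\cX$ if $\sigma=\infty$.
\end{theorem}

In \cite{EKM}, the second equality is proved for smooth spaces, and $V(I^\infty)$ is located in $[1/12,1/\pi^2]$. By Theorem \ref{thm:poincare}, it equals $1/\pi^2$. Our proof of the Gaussian inclusion adapts an argument of Gozlan, Roberto and Samson \cite{GRS}.

Next we describe the non-Gaussian part. For $\cK\subset\cX$, let $\langle\cK\rangle$ be the smallest pyramid which contains $\cK$ and is closed under $\ell_2$-products. We put $\langle\cK\rangle_\sigma=\langle\cK\cup\{\Gamma^1_{\sigma^2}\}\rangle$. This is the product of $\Gamma^\infty_{\sigma^2}$ and of all $Z^\infty$ with $Z\in\cK$.

\begin{definition}\label{def:prime}
Let $\sigma=C_{2,2}(X)<\infty$. A box-compact set $\cK\subset\cX$ is a \emph{spanning set} of $X^\infty$ if $X^\infty=\langle\cK\rangle_\sigma$. A pm-space $Z\ne*$ is \emph{unavoidable} if every spanning set has a member which dominates $Z$. A \emph{prime} of $X$ is a $\prec$-maximal unavoidable space. The set of primes is denoted by $\Prm(X)$.
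\end{definition}

By Theorem \ref{thm:poincare}, $\Prm(X)$ depends only on $X^\infty$. It is not clear from the definition that primes ever exist. We prove that they span $X^\infty$ whenever small sets in $X$ expand by a large factor.

\begin{definition}\label{def:tame}
A pm-space $X$ is \emph{tame} if, for every $r>0$,
\[
\kappa_r(\epsilon):=\sup\left\{\frac{m_X(A)}{m_X(B_r(A))}\,\middle|\,A\text{ is Borel},\ 0<m_X(A)\le\epsilon\right\}
\]
tends to $0$ as $\epsilon\to0$. Here $B_r(A)=\{d_X(A,\cdot)\le r\}$ and $\sup\emptyset=0$.
\end{definition}

Every compact pm-space is tame, however singular it is. So is every pm-space with a logarithmic Sobolev inequality (Lemma \ref{lem:tame}). Our main result is the following.

\begin{theorem}[Prime factorization]\label{thm:main}
Let $X$ be a tame pm-space with $\sigma=C_{2,2}(X)<\infty$.
\begin{enumerate}
\item $\Prm(X)$ is a finite set, possibly empty, or a sequence box-converging to $*$. We have
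\[
X^\infty=\langle\Prm(X)\rangle_\sigma=\Gamma^\infty_{\sigma^2}\otimes\bigotimes_{Z\in\Prm(X)}Z^\infty ,
\]
and no prime can be omitted.
\item For each prime $Z$, there are a domination $\pi:X\to Z$ and a disintegration $m_X=\int_Z\mu_z\,dm_Z(z)$ such that, for all $z,z'\in Z$,
\[
\supp\mu_z\subset\pi^{-1}(z),\quad W_2(\mu_z,\mu_{z'})=d_Z(z,z'),\quad (X,d_X,\mu_z)\in X^\infty .
\]
\end{enumerate}
\end{theorem}

Here $W_p$ is the Wasserstein distance. Thus each prime is the base of a metric measure foliation of $X$ itself (compare \cite{GKMS}), and the leaves have Poincar\'e constants at most $\sigma$. This answers Question \ref{q:main} as soon as one of the two spaces is tame.

\begin{corollary}\label{cor:class}
Let $X$ be as in Theorem \ref{thm:main} and let $Y$ be any pm-space. Then $Y^\infty=X^\infty$ if and only if $Y\in X^\infty$, $C_{2,2}(Y)=\sigma$, and $Y$ dominates every prime of $X$. If $Y$ is also tame, then
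\[
X^\infty=Y^\infty\iff C_{2,2}(X)=C_{2,2}(Y)\text{ and }\Prm(X)=\Prm(Y).
\]
\end{corollary}

We turn to concrete spaces. As in \cite{EKM}, a \emph{smooth} pm-space is a complete connected Riemannian manifold, possibly with boundary, with a smooth positive probability density. A pm-space \emph{on the line} is one of the form $(\R,|\cdot|,\mu)$, with no regularity assumed for $\mu$.

\begin{theorem}\label{thm:gauss}
Let $X$ be smooth or on the line, and let $0<\sigma<\infty$. Then $X^\infty=\Gamma^\infty_{\sigma^2}$ if and only if $\Gamma^1_{\sigma^2}\prec X$ and $X\in\Gamma^\infty_{\sigma^2}$. In particular, this never happens if $X$ is bounded. On the line, it happens only for $X=\Gamma^1_{\sigma^2}$.
\end{theorem}

The case $X=I$ is the theorem of \cite{EKM} quoted above. In the following cases the primes recover the whole space.

\begin{theorem}\label{thm:rigid}
Let $X\ne*$ be one of the following.
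\begin{enumerate}
\item A tame non-Gaussian pm-space on the line with $C_{2,2}(X)<\infty$.
\item A homogeneous Riemannian manifold $G/H$ with normalized volume, where $G$ is a compact connected Lie group and the isotropy representation of $H$ is irreducible.
\end{enumerate}
Then $\Prm(X)=\{X\}$. Hence a pm-space $Y$ satisfies $Y^\infty=X^\infty$ if and only if $X\prec Y$ and $Y\in X^\infty$. Two spaces in this list have the same infinite product only if they are isomorphic.
\end{theorem}

For example, the infinite products of $\Gamma^1$, $I$, $\mathbb S^1$, $\mathbb S^n$, $\mathbb{RP}^n$ and $\mathbb{CP}^n$ $(n\ge2)$ are pairwise non-similar. An infinite-dimensional family of scale invariant pyramids is constructed in \cite{EKM}. We obtain an infinite-dimensional family of infinite products.

\begin{corollary}\label{cor:cube}
The Hilbert cube embeds in $\Pi$ as a family of pairwise non-similar infinite products of weighted compact intervals.
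\end{corollary}

Finally, tameness cannot be removed from Theorem \ref{thm:main}, Corollary \ref{cor:class} or Theorem \ref{thm:rigid}.

\begin{theorem}\label{thm:exp}
Let $\mathsf E$ and $\mathsf G$ be the line with the standard exponential and Gumbel distributions, respectively. Then $\mathsf E^\infty=\mathsf G^\infty$. Moreover, $\mathsf E$ and $\Gamma^1_4$ both have Poincar\'e constant $2$ and no primes, but $\mathsf E^\infty\ne\Gamma^\infty_4$.
\end{theorem}

We do not classify the infinite products of non-tame spaces.

\begin{remark}
Evans and Molchanov \cite{EM} proved unique factorization of pm-spaces under the $\ell_1$-product, and Miyamoto \cite{M} studied direct sum decompositions of pyramids. Our primes are of a different nature. An infinite product absorbs every space that it contains, so an equality $X^\infty=Y^\infty$ only provides approximate dominations from high powers of each space to the other.
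\end{remark}

The proof of Theorem \ref{thm:main} rests on two extremal choices among approximate dominations $X^N\to X$. First we spread the dependence on the coordinates as thinly as possible. What cannot be spread gives the primes. Then we maximize the total influence. This forces the remaining dependence to pass through sums of small independent terms, which give the Gaussian factor. The second step is a finite analogue of Tsirelson's theorem that a noise with finite spectral sets is generated by its first chaos (\cite{T}).

\begin{organization*}
Section \ref{sec:prelim} fixes notation and introduces approximate dominations. In Section \ref{sec:gauss}, we prove Theorem \ref{thm:poincare} and transfer Lipschitz bounds to Gaussian limits. In Section \ref{sec:rigid}, we construct unavoidable spaces. Theorem \ref{thm:main} and Corollary \ref{cor:class} are proved in Section \ref{sec:factor}, and the remaining results in Section \ref{sec:appl}.
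\end{organization*}

\section{Preliminaries}\label{sec:prelim}

Our references for pyramids are \cite{S} and \cite{EKM}. All products are $\ell_2$-products, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the $L^2$-norm. The standard Gaussian measure on $\R^k$ is $\gamma^k$, and $\Gamma^k_{\sigma^2}=(\R^k,\sigma|\cdot|,\gamma^k)$.

\subsection{Pyramids and their invariants}

An \emph{observable} of $X$ is a bounded map $X\to\R^d$ with $1$-Lipschitz components. For a probability measure $\nu$ on $\R^d$ and a pyramid $P$, we write $\nu\in P$ if $(\R^d,\|\cdot\|_\infty,\nu)\in P$. We use the following standard facts (\cite[Chapters 4 and 6]{S}, \cite[Section 1]{EKM}).
\begin{itemize}
\item[(P1)] Weak convergence of measures on a complete separable metric space implies box convergence. Conversely, every box convergence is realized in this way after isometric embeddings into a common space.
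\item[(P2)] If $X_n\prec Y_n$, and $X_n\to X$ and $Y_n\to Y$ in the box topology, then $X\prec Y$.
\item[(P3)] A pm-space belongs to a pyramid $P$ if and only if the laws of all its observables belong to $P$.
\item[(P4)] $\langle\cK\rangle$ is the box closure of the set of spaces dominated by finite products of members of $\cK$, with repetitions allowed. In particular, $X^\infty=\langle\{X\}\rangle$.
\item[(P5)] The only pyramid containing $\Gamma^1_{\sigma^2}$ for all $\sigma$ is $\cX$.
\end{itemize}

Let $\Lip_b(X)$ be the set of bounded Lipschitz functions, and put $\lip(f)(x)=\inf_{r>0}\Lip(f|_{B_r(x)})$. This function is upper semicontinuous. Write $V_X(f)$ for the variance of $f$. Then $V(X)$ is the supremum of $V_X(f)$ over bounded $1$-Lipschitz $f$, and $C_{2,2}(X)\in[0,\infty]$ is the infimum of the finite $C\ge0$ such that
\[
V_X(f)\le C^2\int_X\lip(f)^2\,dm_X\quad\text{for all }f\in\Lip_b(X).
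\]
Both invariants are monotone and lower semicontinuous, and their values on a pyramid are the suprema over its members (\cite{EKM}). If $X$ splits into two non-empty sets at positive distance, then $C_{2,2}(X)=\infty$.

Every $f\in L^2(X^N;\R^d)$ has the orthogonal Hoeffding decomposition $f=\sum_{S\subset\{1,\dots,N\}}f_S$, where $f_S$ depends only on the variables in $S$ and has mean zero in each of them. Let $V_i(f)$ be the variance of $f$ in the $i$-th variable, summed over the components. The \emph{total influence} of $f$ is
\begin{equation}\label{eq:influence}
\cI(f):=\sum_{i=1}^N\E V_i(f)=\sum_S|S|\,\|f_S\|^2\ge\|f-\E f\|^2 .
\end{equation}

\subsection{Approximate dominations}

We use a version, in terms of couplings, of the Lipschitz order with an additive error (compare \cite{KY}).

\begin{definition}
An \emph{approximate domination} from $A$ to $B$ with \emph{error} $\epsilon>0$ is a pair $(x,y)$ of random variables with laws $m_A$ and $m_B$, which lies with probability greater than $1-\epsilon$ in a compact set $\Sigma\subset A\times B$ satisfying
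\[
d_B(b,b')\le d_A(a,a')+\epsilon\quad\text{for all }(a,b),(a',b')\in\Sigma .
\]
\end{definition}

We form products of approximate dominations by taking them independent. We compose $(x,y)$ and $(y,z)$ by making $x$ and $z$ conditionally independent given $y$. In both operations the errors add, as one sees by taking the product or the composite of the relations $\Sigma$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item If $B\in\langle\cK\rangle$, then there are approximate dominations with arbitrarily small errors from finite products of members of $\cK$ to $B$.
\item Let $(x^n,y^n)$ be approximate dominations from $A_n$ to $B$ with errors tending to $0$. For each observable $g:B\to[-M,M]^d$, there are observables $g_n:A_n\to[-M,M]^d$ with $\|g_n(x^n)-g(y^n)\|\to0$.
\end{enumerate}
\end{lemma}

We call $g_n$ the \emph{lifts} of $g$.

\begin{proof}
By inner regularity, a domination gives an approximate domination with any positive error. Likewise, two spaces at box distance less than $\epsilon$ admit one with error $\epsilon$. So (1) follows from (P4). For (2), we argue componentwise. The function $a\mapsto\min_{(a',b')\in\Sigma}(g(b')+d(a,a'))$ is $1$-Lipschitz, and its value lies in $[g(b)-\epsilon,g(b)]$ if $(a,b)\in\Sigma$. It remains to truncate it at $\pm M$.
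\end{proof}

\subsection{Tame spaces}

\begin{lemma}\label{lem:tame}
A pm-space $X$ is tame if it is compact, or if there is $C<\infty$ such that $\mathrm{Ent}_{m_X}(f^2)\le2C^2\int\lip(f)^2\,dm_X$ for all $f\in\Lip_b(X)$.
\end{lemma}

\begin{proof}
In the compact case, the measures of the $r$-balls have a positive lower bound. In the second case, let $0<m_X(A)\le\epsilon<1$, $B=B_r(A)$ and $f=(1-d_X(A,\cdot)/r)_+$. Jensen's inequality gives
\[
m_X(A)\log\frac1{m_X(B)}\le\mathrm{Ent}_{m_X}(f^2)\le\frac{2C^2}{r^2}m_X(B).
\]
So $m_X(A)/m_X(B)\le4C^2/(r^2\log(1/\epsilon))$ if $m_X(B)\le\sqrt\epsilon$. Otherwise the ratio is at most $\sqrt\epsilon$.
\end{proof}

Tameness will be used only through the following Lindeberg-type estimate.

\begin{lemma}\label{lem:lindeberg}
If $g:X\to\R$ is $1$-Lipschitz and $\|g\|\le\epsilon$, then
\[
\|(|g|-r)_+\|^2\le\kappa_r(\epsilon^2/r^2)\,\|g\|^2 .
\]
\end{lemma}

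\begin{proof}
For $t>0$, the set $\{|g|\ge t+r\}$ has measure at most $\epsilon^2/r^2$, and its $r$-neighborhood lies in $\{|g|\ge t\}$. Hence $m_X(|g|\ge t+r)\le\kappa_r(\epsilon^2/r^2)\,m_X(|g|\ge t)$. Integrate this against $2t\,dt$.
\end{proof}

\section{The Gaussian factor}\label{sec:gauss}

In this section, we show that the Poincar\'e constant is the exact scale of the Gaussian variables that appear in $X^\infty$.

\subsection{The Hopf--Lax formula on products}

For a bounded $L$-Lipschitz function $f$ on a metric space, put $Q_0f=f$ and
\[
Q_tf(x)=\inf_{x'}\Big(f(x')+\frac{d(x,x')^2}{2t}\Big)\quad(t>0).
\]
Then $Q_tf(x)$ is Lipschitz in $(t,x)$, and we have $\inf f\le Q_tf\le f$, $f-Q_tf\le L^2t/2$ and $Q_{t+s}f\le Q_sQ_tf$. By \cite[Section 3]{ACD}, for every $x$ and almost every $t$,
\begin{equation}\label{eq:HJ}
\partial_tQ_tf(x)+\tfrac12\lip(Q_tf)(x)^2\le0 .
\end{equation}
No length space assumption is needed for these facts.

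\begin{lemma}\label{lem:HJ}
Let $0<\sigma=C_{2,2}(X)<\infty$ and $f\in\Lip_b(X^N)$. Let $\omega,\omega_1,\dots,\omega_N$ be bounded Borel functions on $X^N$ such that $0\le\omega_i\le\omega$ and $\omega_i$ does not depend on the $i$-th variable. Then
\[
\liminf_{s\to0+}\frac{\E[\omega(f-Q_sf)]}{s}\ge\frac1{2\sigma^2}\sum_{i=1}^N\E[\omega_iV_i(f)].
\]
In particular, every observable $f:X^N\to\R^d$ satisfies $\cI(f)\le d\sigma^2$.
\end{lemma}

\begin{proof}
Let $Q^i_t$ be the Hopf--Lax operator in the $i$-th variable. Put $f_0=f$ and $f_i=Q^i_sf_{i-1}$, so that $f_N=Q_sf$. By \eqref{eq:HJ} and the Poincar\'e inequality in the $i$-th variable,
\[
\E[\omega(f_{i-1}-f_i)]\ge\E[\omega_i(f_{i-1}-f_i)]\ge\frac1{2\sigma^2}\int_0^s\E[\omega_iV_i(Q^i_tf_{i-1})]\,dt .
\]
For $t\le s$, the function $Q^i_tf_{i-1}$ lies between $Q_sf$ and $f$, so it tends to $f$ uniformly as $s\to0$. Summing over $i$ gives the first claim. For the second, take all weights equal to $1$ and use $f-Q_sf\le s/2$ for each component.
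\end{proof}

\subsection{Variance of infinite products}

\begin{lemma}\label{lem:CLT}
Let $Y$ be a pm-space. If $\lambda$ is finite and $0\le\lambda\le C_{2,2}(Y)$, then $\Gamma^1_{\lambda^2}\in Y^\infty$.
\end{lemma}

\begin{proof}
We follow the idea of \cite{GRS}. Take $h\in\Lip_b(Y)$ with mean zero and $\int\lip(h)^2\,dm_Y<1$. The supremum of $V_Y(h)$ over such $h$ is $C_{2,2}(Y)^2$. So it suffices to treat $\lambda^2=V_Y(h)$.

Let $\ell(y)$ be the Lipschitz constant of $h$ on the open $r$-ball around $y$, where $r$ is so small that $\int\ell^2\,dm_Y<1$. The measure of $A_n=\{y\in Y^n\mid\sum_i\ell(y_i)^2\le n\}$ tends to $1$. Put $h_n(y)=n^{-1/2}\sum_ih(y_i)$. At most $d(y,y')^2/r^2$ indices satisfy $d(y_i,y_i')\ge r$. Applying the Cauchy--Schwarz inequality to the others, we obtain
\[
|h_n(y)-h_n(y')|\le d(y,y')+\frac{2\sup|h|}{r^2\sqrt n}\,d(y,y')^2\quad(y,y'\in A_n).
\]
Thus the truncation of $h_n$ at $\pm R$ is $1$-Lipschitz on $A_n$ up to an additive error $O(n^{-1/2})$. As in Lemma \ref{lem:approx}, it agrees on $A_n$, up to the same error, with a $1$-Lipschitz function on $Y^n$. By the central limit theorem, $Y^\infty$ contains the law of the truncated Gaussian variable. Now let $R\to\infty$.
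\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poincare}]
The last sentence follows from Lemma \ref{lem:CLT} and (P5). For the equalities, we may assume $0<\sigma<\infty$. If $Y\in X^\infty$, then $Y^\infty\subset X^\infty$, so Lemma \ref{lem:CLT} gives $C_{2,2}(Y)^2\le V(X^\infty)$. By lower semicontinuity, \eqref{eq:influence} and Lemma \ref{lem:HJ},
\[
\sigma^2\le C_{2,2}(X^\infty)^2\le V(X^\infty)=\sup_NV(X^N)\le\sigma^2 .\qedhere
\]
\end{proof}

\subsection{Lipschitz bounds in the Gaussian limit}

A \emph{normal array} in $\R^k$ is a sequence $S_n(x)=\sum_{i=1}^{N_n}\xi_{n,i}(x_i)$ of functions on $X^{N_n}$ with the following properties: the $\xi_{n,i}:X\to\R^k$ are Borel with mean zero, $\delta_n:=\max_i\sup|\xi_{n,i}|\to0$, and the covariance matrix of $S_n$ tends to the identity. The law of $S_n$ then converges to $\gamma^k$. We allow $k=0$.

The proof of the next proposition combines Stein's leave-one-out identity with the Hopf--Lax interpolation used in \cite{BoGL} and \cite{Ku}.

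\begin{proposition}\label{prop:transfer}
Let $0<\sigma=C_{2,2}(X)<\infty$, let $Y$ be a pm-space, and let $S_n$ be a normal array in $\R^k$. Let $f_n:Y\times X^{N_n}\to[-M,M]^d$ be observables, and let $q:Y\times\R^k\to[-M,M]^d$ be continuous. Suppose that, for some $\eta>0$,
\[
\limsup_{n\to\infty}\|f_n(w,x)-q(w,S_n(x))\|_{L^1(Y\times X^{N_n})}\le\eta .
\]
Then $Y\times\Gamma^k_{\sigma^2}$ has an observable $\Phi$ with $\|\Phi-q\|_{L^1(m_Y\otimes\gamma^k)}\le3\eta$.
\end{proposition}

\begin{proof}
Let $\varphi$ be the density of $\gamma^k$. Fix $R$ with $2M\sqrt d\,\gamma^k(|a|>R)\le\eta/2$. Take a smooth probability density $\psi$ whose support is so close to the origin that
\begin{itemize}
\item $\varphi(a)\le2\varphi(z)$ whenever $|a|\le R$ and $z-a\in\supp\psi$, and
\item $q_\psi(w,a):=\int q(w,z)\psi(z-a)\,dz$ is within $\eta/2$ of $q$ in $L^1(m_Y\otimes\gamma^k)$.
\end{itemize}
Put
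\[
\rho_a(z)=\frac{\psi(z-a)}{\varphi(z)},\qquad\Phi_n(w,a)=\E[f_n(w,\cdot)\rho_a(S_n)].
\]
The maps $\Phi_n$ are uniformly bounded and uniformly Lipschitz when $a$ stays in a bounded set. After passing to a subsequence, they converge pointwise to a map $\Phi$. By the central limit theorem, $\E\rho_a(S_n)\to1$ and $\E[q(w,S_n)\rho_a(S_n)]\to q_\psi(w,a)$. In particular, $\Phi$ takes values in $[-M,M]^d$. Since $\int_{|a|\le R}\rho_a(z)\,d\gamma^k(a)\le2$ for every $z$, the integral of $|\Phi-q_\psi|$ over $Y\times\{|a|\le R\}$ is at most $2\eta$. Hence $\|\Phi-q\|_{L^1}\le3\eta$.

It remains to prove the Lipschitz bound, for which we may assume $d=1$. Fix $(w,a)$, $(w',a')$ and $\lambda>0$. For $0\le t\le\lambda$, put
\[
v=(a'-a)/\lambda,\qquad p_t=\rho_{a+tv},\qquad u_t=Q_t(f_n(w,\cdot)).
\]
Since $f_n$ is $1$-Lipschitz and $\sqrt b\le\lambda/2+b/(2\lambda)$ for $b\ge0$, we have
\begin{equation}\label{eq:endpoint}
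f_n(w',\cdot)\le u_\lambda+\frac\lambda2+\frac{d_Y(w,w')^2}{2\lambda}.
\end{equation}

We abbreviate $S=S_n$ and $\xi_i=\xi_{n,i}(x_i)$. Taylor's formula gives
\[
\sum_i(v\cdot\xi_i)p_t(S-\xi_i)=(v\cdot S)p_t(S)-v\cdot\Big(\sum_i\xi_i\xi_i^{\mathsf T}\Big)\nabla p_t(S)+O\Big(\delta_n\sum_i|\xi_i|^2\Big).
\]
The matrix $\sum_i\xi_i\xi_i^{\mathsf T}$ tends to the identity in $L^2$, because its entries have variances $O(\delta_n^2)$. Moreover, $\partial_tp_t(z)=(v\cdot z)p_t(z)-v\cdot\nabla p_t(z)$ and $|u_t|\le M$. Therefore, uniformly in $t$,
\begin{equation}\label{eq:stein}
\begin{aligned}
\E[u_t\,\partial_tp_t(S)]&=\sum_i\E[u_t\,(v\cdot\xi_i)\,p_t(S-\xi_i)]+o(1)\\
&\le\sum_i\E\Big[p_t(S-\xi_i)\Big(\frac{V_i(u_t)}{2\sigma^2}+\frac{\sigma^2}2\|v\cdot\xi_i\|^2\Big)\Big]+o(1).
\end{aligned}
\end{equation}
In the last line we used the Cauchy--Schwarz inequality in the variable $x_i$, on which $S-\xi_i$ does not depend.

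Let $L$ be a common Lipschitz constant of the $p_t$, and put $\Omega_t=p_t(S)+L\delta_n$. Then $0\le p_t(S-\xi_i)\le\Omega_t$. The function $J(t)=\E[\Omega_tu_t]$ is Lipschitz. By $u_{t+s}\le Q_su_t$, Lemma \ref{lem:HJ} and \eqref{eq:stein}, for almost every $t$,
\begin{align*}
J'(t)&\le-\frac1{2\sigma^2}\sum_i\E[p_t(S-\xi_i)V_i(u_t)]+\E[u_t\,\partial_tp_t(S)]\\
&\le\frac{\sigma^2}2\|v\cdot S\|^2\,\E\Omega_t+o(1).
\end{align*}
As $n\to\infty$, we have $\|v\cdot S\|\to|v|$, and $\E\Omega_t\to1$ boundedly. We integrate over $[0,\lambda]$ and use \eqref{eq:endpoint} to obtain
\[
\Phi(w',a')-\Phi(w,a)\le\frac\lambda2+\frac{d_Y(w,w')^2+\sigma^2|a-a'|^2}{2\lambda}.
\]
Taking the infimum over $\lambda$ finishes the proof.
\end{proof}

\section{Rigid quotients}\label{sec:rigid}

In this section, we construct the candidates for the primes. We fix a pm-space $X=(X,d,m)$ with $0<\sigma=C_{2,2}(X)<\infty$. Tameness is not assumed.

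Since $V(X)<\infty$, Fatou's lemma shows that $m$ belongs to the space $\mathscr P_2(X)$ of probability measures with finite second moment. We give this space the complete separable metric $W_2$. Let $L(X)$ be the set of $1$-Lipschitz functions with mean zero. They satisfy $|g(x)|\le\int d(x,\cdot)\,dm$. By the Arzel\`a--Ascoli and dominated convergence theorems, $L(X)$ is compact in $L^2$, and $L^2$-convergence in $L(X)$ is the same as pointwise convergence. We fix a dense sequence $\phi_1,\phi_2,\dots$ of bounded elements of $L(X)$ and put
\[
\phi=(2^{-l}\phi_l)_{l\ge1}:X\to\ell_2 .
\]
The $\phi_l$ span a dense subspace of the mean zero functions in $L^2(X)$, and they separate the measures in $\mathscr P_2(X)$. Below, $L^2_0$ denotes the square integrable mean zero functions on $X$ with values in a separable Hilbert space.

\subsection{Presentations and rigid functions}

Let $F=((x_1,\dots,x_N),y)$ be an approximate domination from $A_1\times\dots\times A_N$ to $X$. For $g\in L^2_0$, we define a function $F_ig$ on $A_i$ by
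\[
F_ig(x_i)=\E[g(y)\mid x_i],
\]
and put $F_i=0$ for $i>N$. As the $x_i$ are independent, Bessel's inequality gives
\begin{equation}\label{eq:bessel}
\sum_i\|F_ig\|^2\le\|g\|^2 .
\end{equation}
If $G$ is an approximate domination from another product to $A_i$, we can \emph{substitute} $G$ for the $i$-th variable by composition. The errors add, $F_i$ is replaced by the operators $G_jF_i$, and the other operators are unchanged.

\begin{lemma}\label{lem:operators}
Let $F^n$ be approximate dominations from finite products to $X$ with errors tending to $0$.
\begin{enumerate}
\item For each mean zero observable $g$ of $X$, there are mean zero observables $g_{n,i}$ of the factors such that $\sum_i\|F^n_ig-g_{n,i}\|^2\to0$.
\item If $g\in L^2_0$ and $\|F^n_{i_n}g\|\to\|g\|$, then $\|F^n_{i_n}h\|\to\|h\|$ for every $h\in L^2_0$ which is a Borel function of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
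For (1), take lifts $g_n$ and put $g_{n,i}=\E[g_n\mid x_i]-\E g_n$. Then apply Bessel's inequality to $g(y)-g_n(x)$.

For (2), note that $\|h\|^2-\|F_ih\|^2$ is the squared $L^2$-distance from $h(y)$ to the functions of $x_i$. If $h=\chi\circ g$ with $\chi$ Lipschitz, it is at most $\Lip(\chi)^2(\|g\|^2-\|F_ig\|^2)$. Such $h$ are dense among the square integrable functions of $g$.
\end{proof}

\begin{definition}
A \emph{presentation} is an approximate domination from some $X^N$ to $X$. A function $g\in L^2_0$ is \emph{rigid} if $\max_i\|F^n_ig\|\to\|g\|$ for every sequence of presentations $F^n$ with errors tending to $0$.
\end{definition}

Thus a rigid function is almost determined by a single coordinate in every accurate presentation.

\subsection{An extremal sequence}

\begin{proposition}\label{prop:extremal}
There are presentations $F^n$ from $X^{N_n}$, with $N_n\to\infty$ and errors tending to $0$, and $1$-Lipschitz maps $K_i:X\to\mathscr P_2(X)$, $i\ge1$, with $\int K_i\,dm=m$, such that the operators $T_ig(x)=\int g\,dK_i(x)$ have the following properties.
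\begin{enumerate}
\item For every $g\in L^2_0$, we have $F^n_ig\to T_ig$ in $L^2$ as $n\to\infty$, and
\[
\sum_i\|T_ig\|^2\le\|g\|^2,\qquad\lim_{i\to\infty}\sup_n\|F^n_ig\|=0 .
\]
\item Each $T_i\phi$ is rigid.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\Psi(F)=\sum_i\|F_i\phi\|^4$. Let $\Psi_*$ be the limit, as $\epsilon\to0$, of the infimum of $\Psi$ over the presentations with error $\epsilon$. Choose $F^n$ with errors tending to $0$ and $\Psi(F^n)\to\Psi_*$. By adding unused variables and reordering, we may assume that $N_n\to\infty$ and that $\|F^n_i\phi\|$ is nonincreasing in $i$. Then $\|F^n_i\phi\|^2\le\|\phi\|^2/i$.

By tightness, we may also assume that, for each $i$, the law of $(x_i,y)$ under $F^n$ converges weakly. We disintegrate the limit as $m(dx)K_i(x)(dy)$. By Lemma \ref{lem:operators}(1) and the compactness of $L(X)$, the sequence $(F^n_i\phi_l)_n$ is relatively compact in $L^2$. Testing against bounded continuous functions shows that its limit is $T_i\phi_l$. Now (1) follows from \eqref{eq:bessel} and the density of the span of the $\phi_l$.

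We check that $K_i$ has a $1$-Lipschitz version. In $F^n$, replace $x_i$ by an independent copy $x_i'$, keep the other variables, and draw $y'$ from the conditional law of the output given this new input. Then $(x_i,y)$ is independent of $x_i'$, and $(x_i',y')$ is independent of $x_i$. If $\epsilon$ is the error, then $d(y,y')\le d(x_i,x_i')+\epsilon$ with probability at least $1-2\epsilon$. In a weak limit $(x,y,x',y')$ of these quadruples, $d(y,y')\le d(x,x')$ almost surely. The conditional laws of $y$ and $y'$ given $(x,x')$ are $K_i(x)$ and $K_i(x')$. Hence $W_2(K_i(x),K_i(x'))\le d(x,x')$ for almost every pair. This closed condition holds for all pairs of points in the support of $(\mathrm{id},K_i)_\#m$. So the support is the graph of a $1$-Lipschitz map on a dense set, which extends to $X$.

Suppose that $T_i\phi$ is not rigid. Then $T_i\phi\ne0$, and there are $c<1$ and presentations $G^n$ with errors tending to $0$ such that $\max_j\|G^n_jT_i\phi\|^2\le c\|T_i\phi\|^2$. By (1) and \eqref{eq:bessel},
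\[
\sum_j\|G^n_jF^n_i\phi\|^4\le\|F^n_i\phi\|^2\max_j\|G^n_jF^n_i\phi\|^2\le c\|T_i\phi\|^4+o(1).
\]
Substitute $G^n$ for the $i$-th variable of $F^n$. The resulting presentations have errors tending to $0$ and satisfy $\Psi\le\Psi_*-(1-c)\|T_i\phi\|^4+o(1)$. This contradicts the definition of $\Psi_*$.
\end{proof}

From now on, we fix such $F^n$ and $K_i$, and define
\[
Z_i=(\mathscr P_2(X),W_2,(K_i)_\#m).
\]
As always, we pass to the support. The points of $Z_i$ are measures on $X$, and their average is $m$. The map $\zeta\mapsto\int\phi\,d\zeta$ is Lipschitz and injective on $\mathscr P_2(X)$. Hence $T_i\phi$ is Lipschitz, it has the same level sets as $K_i$, and $K_i$ is a Borel function of $T_i\phi$. In particular, $Z_i=*$ if and only if $T_i\phi=0$.

\begin{proposition}\label{prop:Z}
\begin{enumerate}
\item $Z_i\prec X$, and $Z_i$ box-converges to $*$ as $i\to\infty$.
\item $(X,d,\zeta)\in X^\infty$ for every $\zeta\in Z_i$.
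\item Let $g\ne0$ be rigid and Lipschitz. Then there is exactly one $j$ with $T_jg\ne0$. For this $j$, the function $g$ is constant on $\supp\zeta$ for every $\zeta\in Z_j$.
\item For each $i$, there are an index $\tau(i)$ and a domination $\theta_i:Z_{\tau(i)}\to Z_i$ such that $K_i\equiv\theta_i(\zeta)$ on $\supp\zeta$ for every $\zeta\in Z_{\tau(i)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $K_i$ is a domination. By Proposition \ref{prop:extremal}(1) and density, $\int g\,dK_i\to\int g\,dm$ in $L^1$ for every $g\in L^1(m)$. Apply this to a countable convergence determining family and to the squared distance from a point. It follows that $W_2(K_i,m)\to0$ in measure, and so $Z_i\to*$.

(2) Let $g$ be an observable of $X$ with lifts $g_n$. Let $\nu_n(x)\in X^\infty$ be the law of $g_n$ with the $i$-th variable frozen at $x$. For a Lipschitz function $\chi$, Proposition \ref{prop:extremal}(1) shows that $\int\chi\,d\nu_n(x)\to\int\chi\circ g\,dK_i(x)$ in $L^2(m)$. These functions of $x$ are uniformly Lipschitz, so they converge everywhere. Hence $g_\#K_i(x)\in X^\infty$ for every $x$. Since $K_i(X)$ is dense in $Z_i$, the claim follows from (P3) and (P1).

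(3) We have $\max_j\|F^n_jg\|\to\|g\|$, and the maximizing indices stay bounded by Proposition \ref{prop:extremal}(1). So $\|T_jg\|=\|g\|$ for some $j$, and $T_{j'}g=0$ for $j'\ne j$. The variance of $g$ under $\zeta$ is continuous in $\zeta$, and its integral over $Z_j$ is $\|g\|^2-\|T_jg\|^2=0$. Thus it vanishes on $Z_j$.

(4) If $Z_i=*$, take $\tau(i)=i$. Otherwise let $\tau(i)$ be the index given by (3) for $g=T_i\phi$. For $\zeta\in Z_{\tau(i)}$, the map $K_i$ takes a single value $\theta_i(\zeta)$ on $\supp\zeta$. Since $K_i$ is $1$-Lipschitz, the distance between $\theta_i(\zeta)$ and $\theta_i(\zeta')$ is at most $d(\supp\zeta,\supp\zeta')\le W_2(\zeta,\zeta')$. Since the average of $\zeta$ is $m$, the law of $\theta_i$ is $(K_i)_\#m$.
\end{proof}

\subsection{Unavoidability}

\begin{proposition}\label{prop:unavoidable}
Every $Z_i\ne*$ is unavoidable.
\end{proposition}

\begin{proof}
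Let $\cK$ be a spanning set and put $g=T_i\phi\ne0$. Take approximate dominations $D^n$ to $X$, with errors tending to $0$, from products of spaces $A_{n,s}\in\cK\cup\{\Gamma^1_{\sigma^2}\}$. For each Gaussian variable, we substitute the domination $(t,t')\mapsto(t+t')/\sqrt2$, and we keep the same notation. By symmetry and \eqref{eq:bessel}, every Gaussian variable now satisfies $\|D^n_sg\|^2\le\|g\|^2/2$.

Each $A_{n,s}$ belongs to $X^\infty$. We substitute sufficiently accurate approximate dominations from powers of $X$ for all the variables, and obtain presentations with errors tending to $0$. Their operators have the form $G_jD^n_s$, where $G_j$ is a contraction. Since $g$ is rigid, there are $s_n$ with $\|D^n_{s_n}g\|\to\|g\|$. So $A_{n,s_n}\in\cK$ for large $n$, and we may assume that these spaces box-converge to some $A\in\cK$.

Let $h$ be a mean zero observable of $Z_i$. By Lemma \ref{lem:operators}(2), the $L^2$-distance between $h(K_i(y))$ and its conditional expectation given the $s_n$-th variable tends to $0$. By Lemma \ref{lem:operators}(1), the law of $h$ is therefore a limit of laws of observables of $A_{n,s_n}$. By (P2), it belongs to the pyramid $\{Y\mid Y\prec A\}$. Hence $Z_i\prec A$ by (P3).
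\end{proof}

\section{Factorization}\label{sec:factor}

In this section, we keep the notation of Section \ref{sec:rigid} and assume that $X$ is tame. We show that the spaces $Z_i$ and the Gaussian factor account for all of $X^\infty$.

\subsection{The additive part of a presentation}

\begin{lemma}\label{lem:additive}
Let $h$ be a mean zero observable of $X$. After passing to a subsequence of $F^n$, there are integers $k_n\le N_n$ with $k_n\to\infty$, a normal array $S_n$ depending only on the variables $x_i$ with $i>k_n$, and a matrix $B$ such that
\[
\Big\|\sum_iF^n_ih(x_i)-\sum_{i\le k_n}T_ih(x_i)-BS_n\Big\|\to0 .
\]
\end{lemma}

\begin{proof}
Let $k_n\to\infty$ so slowly that $\sum_{i\le k_n}\|F^n_ih-T_ih\|^2\to0$. Take $h_{n,i}$ from Lemma \ref{lem:operators}(1). The sums $\sum_i\|h_{n,i}\|^2$ are bounded, and $\epsilon_n:=\sup_{i>k_n}\|h_{n,i}\|\to0$ by Proposition \ref{prop:extremal}(1). By tameness, we can choose $r_n\to0$ so slowly that $\kappa_{r_n}(\epsilon_n^2/r_n^2)\to0$. Truncate the components of $h_{n,i}$ at $\pm r_n$, subtract the mean, and call the result $b_{n,i}$. Lemma \ref{lem:lindeberg} gives $\sum_{i>k_n}\|h_{n,i}-b_{n,i}\|^2\to0$. By orthogonality, the claim holds with $R_n=\sum_{i>k_n}b_{n,i}(x_i)$ in place of $BS_n$.

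Along a subsequence, the covariance of $R_n$ converges. We write the limit as $BB^{\mathsf T}$ with $B$ injective, and take a left inverse $B'$ of $B$. Then $S_n=B'R_n$ is a normal array, and the covariance of $R_n-BS_n$ tends to $0$.
\end{proof}

\subsection{The spanning property}

\begin{proposition}\label{prop:span}
The set $\{Z_i\mid i\ge1\}\cup\{*\}$ is a spanning set of $X^\infty$.
\end{proposition}

\begin{proof}
This set is compact by Proposition \ref{prop:Z}(1). Put $P=\langle\{Z_i\mid i\ge1\}\rangle_\sigma$. Then $P\subset X^\infty$ by Theorem \ref{thm:poincare}. Fix an observable $g:X\to[-M,M]^d$ and $\eta>0$. By (P3) and (P1), it suffices to find a measure in $P$ within $W_1$-distance $13\eta$ of $g_\#m$.

\smallskip
\emph{Step 1: Maximizing the total influence.}
Call an observable $f:X^N\to[-M,M]^d$, with $N$ arbitrary, \emph{admissible} if its law is at $W_1$-distance less than $\eta$ from $g_\#m$. The map $g$ itself is admissible. By Lemma \ref{lem:HJ}, the supremum $\cI^*$ of $\cI$ over the admissible maps is finite. Fix an admissible $f$ on $X^N$ with $\cI(f)>\cI^*-\eta^2$.

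Take $N$ independent copies $((x_{u,i})_i,y_u)$, $1\le u\le N$, of $F^n$, and call them \emph{blocks}. Together they form an approximate domination from $X^{NN_n}$ to $X^N$. Let $f_n$ be the lifts of $f$, so that $\|f_n(x)-f(y)\|\to0$. For large $n$, the map $f_n$ is admissible, and hence $\cI(f_n)\le\cI^*$.

Let $\cJ$ be the total influence computed by regarding each block as one variable. Then $\sqrt{\cJ}$ is a seminorm bounded by $\sqrt N\|\cdot\|$, and $\cJ(f(y))=\cI(f)$. So $\cJ(f_n)\to\cI(f)$. If $b(S)$ denotes the number of blocks met by a set $S$ of indices $(u,i)$, then
\begin{equation}\label{eq:defect}
\sum_S(|S|-b(S))\|(f_n)_S\|^2=\cI(f_n)-\cJ(f_n)\le\eta^2
\end{equation}
for large $n$.

In the $L^2$-space of the $u$-th block, consider the orthogonal projection onto the functions of the form $c+\sum_i\chi_i(x_{u,i})$. Let $\mathsf A_n$ be the tensor product of these $N$ projections. It keeps exactly those $(f_n)_S$ with $|S|=b(S)$. Thus \eqref{eq:defect} gives $\|f_n-\mathsf A_nf_n\|\le\eta$.

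Choose $h=(\phi_1,\dots,\phi_l)$ and a map $p:(\R^l)^N\to\R^d$, affine in each of its $N$ arguments, such that $\|f(y)-p(h(y_1),\dots,h(y_N))\|\le\eta$. This is possible because the constants and the $\phi_l$ span a dense subspace of $L^2(X)$. We have
\[
\mathsf A_n\,p(h(y_1),\dots,h(y_N))=p(\Lambda_{n,1},\dots,\Lambda_{n,N}),\qquad\Lambda_{n,u}:=\sum_iF^n_ih(x_{u,i}).
\]
Consequently,
\begin{equation}\label{eq:chaos}
\limsup_{n\to\infty}\|f_n-p(\Lambda_{n,1},\dots,\Lambda_{n,N})\|\le2\eta .
\end{equation}

\smallskip
\emph{Step 2: Separating the Gaussian variables.}
Apply Lemma \ref{lem:additive} to $h$, and let $S_{n,u}$ be the resulting array in the $u$-th block. For a fixed integer $i_0$,
\[
\limsup_{n\to\infty}\Big\|\Lambda_{n,u}-\sum_{i\le i_0}T_ih(x_{u,i})-BS_{n,u}\Big\|^2\le\sum_{i>i_0}\|T_ih\|^2 ,
\]
and the right-hand side tends to $0$ as $i_0\to\infty$. The blocks are independent and $p$ is affine in each argument. So $p$ is Lipschitz for the $L^2$-norms on $L^2$-bounded arguments of this kind. For $z_{u,i}\in Z_i$, $i\le i_0$, let $q(z,a)$ be the componentwise truncation at $\pm M$ of
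\[
p\Big(\Big(\sum_{i\le i_0}\int h\,dz_{u,i}+Ba_u\Big)_{u=1}^N\Big).
\]
This map is continuous. If $i_0$ is large enough, then \eqref{eq:chaos} gives
\begin{equation}\label{eq:split}
\limsup_{n\to\infty}\|f_n-q(z,\mathbf S_n)\|\le3\eta,\qquad z_{u,i}=K_i(x_{u,i}).
\end{equation}
Here $\mathbf S_n=(S_{n,u})_u$ is a normal array in some $\R^k$. For large $n$, it depends only on $x'=(x_{u,i})_{i>i_0}$.

\smallskip
\emph{Step 3: Averaging over the leaves.}
Put $Y=\prod_{u\le N}\prod_{i\le i_0}Z_{\tau(i)}\in P$. For $w=(\zeta_{u,i})\in Y$, put $\theta(w)=(\theta_i(\zeta_{u,i}))$ and $\zeta_w=\bigotimes_{u,i}\zeta_{u,i}$. Writing $x''=(x_{u,i})_{i\le i_0}$, we define
\[
\bar f_n(w,x')=\int f_n(x'',x')\,d\zeta_w(x'').
\]
We have $W_2(\zeta_w,\zeta_{w'})\le d_Y(w,w')$. So Jensen's inequality shows that $\bar f_n$ is an observable of $Y\times X^{N(N_n-i_0)}$. The average of $\zeta_w$ over $Y$ is the law of $x''$, and $z=\theta(w)$ on $\supp\zeta_w$ by Proposition \ref{prop:Z}(4). Hence \eqref{eq:split} and Jensen's inequality give
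\[
\limsup_{n\to\infty}\|\bar f_n(w,x')-q(\theta(w),\mathbf S_n(x'))\|\le3\eta .
\]
By Proposition \ref{prop:transfer}, the space $Y\times\Gamma^k_{\sigma^2}\in P$ has an observable $\Phi$ within $9\eta$ of $q(\theta(w),a)$ in $L^1$. The law of $q(\theta(w),a)$ is the limit of the laws of $q(z,\mathbf S_n)$. By \eqref{eq:split} and the admissibility of $f_n$, it is within $4\eta$ of $g_\#m$. So the law of $\Phi$ is the required measure.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\sigma=0$, then $X=*$ and there are no primes. Let $\sigma>0$. By Propositions \ref{prop:unavoidable} and \ref{prop:span}, a space $Z\ne*$ is unavoidable if and only if $Z\prec Z_i$ for some $i$. So the primes are the maximal members among the $Z_i\ne*$. Since $Z_j\to*$, (P2) shows that each $Z_i\ne*$ is dominated by only finitely many $Z_j$, and hence by a prime. Therefore $\Prm(X)\cup\{*\}$ is a spanning set. If a prime $Z$ is removed, the remaining set is compact and has no member dominating $Z$, so it does not span. This proves (1).

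Let $Z=Z_i$ be a prime. By maximality, $Z_{\tau(i)}$ is isomorphic to $Z_i$. The two spaces thus have the same finite mean distance, so the domination $\theta_i$ preserves all distances. Its image is complete and dense, so it is an isomorphism. Put $\pi=K_i$ and $\mu_z=\theta_i^{-1}(z)$. Then (2) follows from Proposition \ref{prop:Z}(2) and (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:class}]
If $Y^\infty=X^\infty$, then $Y\in X^\infty$. By Theorem \ref{thm:poincare}, $C_{2,2}(Y)=\sigma$ and $\{Y\}$ is a spanning set. So $Y$ dominates every prime. Conversely, the three conditions give $X^\infty=\langle\Prm(X)\rangle_\sigma\subset Y^\infty\subset X^\infty$. The last statement follows by applying Theorem \ref{thm:main} to both spaces.
\end{proof}

\section{Applications}\label{sec:appl}

In this section, we compute the primes of concrete spaces and give the counterexample.

\subsection{Gaussian infinite products}

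We use the extension theorem of Di Marino, Gigli and Pratelli \cite{DGP}: a bounded Lipschitz function $h$ on a subset $A$ of a metric space has a bounded Lipschitz extension $\bar h$ with $\lip(\bar h)=\lip(h)$ on $A$. The spectral argument below is related to the one used for Gaussian quotients in \cite{SY}.

\begin{lemma}\label{lem:stability}
Let $X\in\Gamma^\infty$. Let $h\in\Lip_b(X)$ have mean $0$ and variance $1$, and suppose that $\|\lip(h)\|^2\le1+\delta$ with $0\le\delta\le1$. Then
\[
W_1(h_\#m_X,\gamma^1)\le2\sqrt\delta\quad\text{and}\quad\|\lip(h)-1\|^2\le3\delta .
\]
\end{lemma}

\begin{proof}
By (P1), there are a metric space containing $X$ and $1$-Lipschitz maps $\pi_n$ from finite-dimensional standard Gaussian spaces into it, whose laws converge weakly to $m_X$. Put $u_n=\bar h\circ\pi_n$. The laws of $u_n$ converge to that of $h$. By upper semicontinuity,
\[
\limsup_{n\to\infty}\E|\nabla u_n|^p\le\int\lip(h)^p\,dm_X\quad(p=1,2).
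\]
Write $u_n(x)=\E u_n+v_n\cdot x+r_n(x)$, where $v_n=\E\nabla u_n$. The Hermite expansion gives $|v_n|^2+\|r_n\|^2\to1$ and $|v_n|^2+2\|r_n\|^2\le\E|\nabla u_n|^2$. Hence $\limsup\|r_n\|^2\le\delta$ and $\liminf|v_n|\ge1-\delta$. This proves the first inequality. It also gives $\int\lip(h)\,dm_X\ge1-\delta$, which implies the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
The ``if'' part is clear. For the converse, we may assume $\sigma=1$. Then $X\in\Gamma^\infty$, and $C_{2,2}(X)=1$ by Theorem \ref{thm:poincare}. Lemma \ref{lem:stability} provides $h_n\in\Lip_b(X)$ with $\|h_n\|=1$, whose laws converge to $\gamma^1$ and which satisfy $\lip(h_n)\to1$ in $L^2$. To prove $\Gamma^1\prec X$, it suffices to find a subsequence converging almost everywhere to a $1$-Lipschitz function $h$.

If $X$ is smooth, then $|\nabla h_n|\le\lip(h_n)$. By Rellich's theorem, a subsequence converges almost everywhere and weakly in $W^{1,2}_{\mathrm{loc}}$. The limit satisfies $|\nabla h|\le1$ almost everywhere, so it has a $1$-Lipschitz representative.

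Let $X$ be on the line. It is an interval because $C_{2,2}(X)<\infty$. It has no atoms because the laws of $h_n$ converge to $\gamma^1$. For interior points $a<b$, put
\[
H_n(t)=\int_{[a,b]\cap(-\infty,t]}(\lip(h_n)(s)-1)_+\,ds .
\]
Upper semicontinuity gives $\lip(H_n)\le(\lip(h_n)-1)_+$. By the Poincar\'e inequality,
\[
m_X((-\infty,a])\,m_X([b,\infty))\,H_n(b)^2\le V_X(H_n)\to0 .
\]
Since $|h_n(s)-h_n(t)|\le|s-t|+H_n(b)$ on $[a,b]$ and $\|h_n\|=1$, a subsequence converges on the interior of $X$ to a $1$-Lipschitz function $h$. Finally, the variance of the coordinate function is at most $C_{2,2}(X)^2=1=V_X(h)$. This forces $|h(s)-h(t)|=|s-t|$, so $h$ is an isomorphism onto $\Gamma^1$.
\end{proof}

\subsection{Spaces determined by their infinite products}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
In both cases, $X$ is tame and has a finite Poincar\'e constant. By Theorems \ref{thm:gauss} and \ref{thm:main}, it has a prime $Z$. Every prime is dominated by $X$, so it suffices to show that $X$ is unavoidable. The remaining assertions then follow from Corollary \ref{cor:class}. Recall that every member of $X^\infty$ has a finite Poincar\'e constant, and so does not split into two sets at positive distance.

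(1) Take $\pi$ and $\mu_z$ from Theorem \ref{thm:main}(2). The supports of the $\mu_z$ are disjoint intervals, so all but countably many of them are points. The space $Z=\pi(X)$ is connected and is not a point, so each of its balls is uncountable. By continuity, every $\mu_z$ is a Dirac measure $\delta_{s(z)}$. The map $s:Z\to X$ is a measure-preserving isometry. Hence $Z=X$.

(2) Write $Z=Z_i$ and $g=T_i\phi$. For $a\in G$, the function $g_a(x)=g(ax)$ is rigid, because applying $a$ to the output of a presentation gives a presentation. Let $j(a)$ be the unique index with $T_{j(a)}g_a\ne0$. The condition $T_jg_a\ne0$ is open in $a$ and $G$ is connected, so $j(a)$ is a constant $j$. By Proposition \ref{prop:Z}(3), the support of each $\zeta\in Z_j$ lies in a fiber of $G/H\to G/H'$, where
\[
H'=\{b\in G\mid g(abH)=g(aH)\text{ for all }a\in G\}.
\]
This is a closed subgroup containing $H$, and it is proper because $g$ is not constant. By irreducibility, $H$ and $H'$ have the same Lie algebra, so the fibers are finite. By Proposition \ref{prop:Z}(2), every $\zeta\in Z_j$ is a Dirac measure. Thus $Z_j$ is isomorphic to $X$, and Proposition \ref{prop:unavoidable} applies.
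\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cube}]
For $c\in[0,1]^{\mathbb N}$, put $v_c(t)=1+\sum_{k\ge1}2^{-k}c_kt^k$. Let $X_c$ be the image of $I$ under $t\mapsto\int_0^tv_c$. It is dominated by an interval of length $2$ with the uniform measure, so Theorem \ref{thm:rigid} applies to its rescalings. If $X_c^\infty$ and $X_{c'}^\infty$ are similar, then $v_{c'}(t)$ is therefore a multiple of $v_c(t)$ or of $v_c(1-t)$. Both $v_c$ and $v_{c'}$ are nondecreasing and equal to $1$ at $0$, so $c=c'$.

If $c'\to c$, then $v_{c'}/v_c\to1$ uniformly. Hence $\lambda^{-1}X_c^\infty\subset X_{c'}^\infty\subset\lambda X_c^\infty$ with $\lambda\to1$. Rescaling a pyramid is continuous in the scale (see \cite[Section 2]{EKM}). So $c\mapsto X_c^\infty$ is a continuous injection of a compact space into $\Pi$.
\end{proof}

\subsection{Exponential tails}

Without tameness, an infinite product can also be generated by extreme values.

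\begin{proof}[Proof of Theorem \ref{thm:exp}]
The distribution function of $\mathsf G$ is $\exp(-e^{-x})$. The map $x\mapsto-\log(1-\exp(-e^{-x}))$ pushes it to the exponential distribution. Its derivative is $u/(e^u-1)\le1$, where $u=e^{-x}$. Hence $\mathsf E\prec\mathsf G$.

For $t\ge0$, let $\mathsf E_t\prec\mathsf E$ be the image of $\mathsf E$ under $x\mapsto(x-t)_+$. The function $\max_ix_i+t-\log n$ is $1$-Lipschitz on $\mathsf E_t^n$. Its distribution function at $s$ equals $(1-e^{-s}/n)^n$ for large $n$. So $\mathsf G\in\mathsf E_t^\infty$, and
\[
\mathsf E_t^\infty=\mathsf E^\infty=\mathsf G^\infty\quad\text{for all }t\ge0 .
\]

It is classical that $C_{2,2}(\mathsf E)=2$ (\cite[Section 4.4]{BGL}). Each $\{\mathsf E_t\}$ is a spanning set of $\mathsf E^\infty$, and $\mathsf E_t\to*$ as $t\to\infty$. By (P2), no space is unavoidable. The same is true for $\Gamma^\infty_4$, which has the spanning set $\{*\}$. Finally, $\mathsf E^\infty\ne\Gamma^\infty_4$ by Theorem \ref{thm:gauss}.
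\end{proof}

\begin{thebibliography}{99}

\bibitem{ACD} L.~Ambrosio, M.~Colombo and S.~Di Marino, \emph{Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope}, Adv. Stud. Pure Math. \textbf{67} (2015), 1--58.

\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BoGL} S.~G.~Bobkov, I.~Gentil and M.~Ledoux, \emph{Hypercontractivity of Hamilton--Jacobi equations}, J. Math. Pures Appl. \textbf{80} (2001), 669--696.

\bibitem{CSUY} S.~L.~Cacciatori, T.~Shioya, P.~Ursino and S.~Yokota, \emph{Gaussian pyramid limits of high-dimensional classical groups}, arXiv:2612.03419.

\bibitem{DGP} S.~Di Marino, N.~Gigli and A.~Pratelli, \emph{Global Lipschitz extension preserving local constants}, Rend. Lincei Mat. Appl. \textbf{31} (2020), 757--765.

\bibitem{EKM} S.~Esaki, D.~Kazukawa and A.~Mitsuishi, \emph{Invariants for Gromov's pyramids and their applications}, arXiv:2308.01620. References are to the version of August 2023.

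\bibitem{EM} S.~N.~Evans and I.~Molchanov, \emph{The semigroup of metric measure spaces and its infinitely divisible probability measures}, Trans. Amer. Math. Soc. \textbf{369} (2017), 1797--1834.

\bibitem{GKMS} F.~Galaz-Garc\'ia, M.~Kell, A.~Mondino and G.~Sosa, \emph{On quotients of spaces with Ricci curvature bounded below}, J. Funct. Anal. \textbf{275} (2018), 1368--1446.

\bibitem{GSV} N.~Gigli, K.~Suzuki and S.~Vincini, \emph{Pyramids and extended metric measure spaces}, arXiv:2607.26626.

\bibitem{GRS} N.~Gozlan, C.~Roberto and P.-M.~Samson, \emph{From dimension free concentration to the Poincar\'e inequality}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 899--925.

\bibitem{G} M.~Gromov, \emph{Metric structures for Riemannian and non-Riemannian spaces}, Birkh\"auser, 1999.

\bibitem{KY} D.~Kazukawa and T.~Yokota, \emph{Boundedness of precompact sets of metric measure spaces}, Geom. Dedicata \textbf{215} (2021), 229--242.

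\bibitem{Ku} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal. \textbf{258} (2010), 3758--3774.

\bibitem{M} T.~Miyamoto, \emph{Direct sums and decompositions of Gromov's pyramids}, arXiv:2604.12302.

\bibitem{S} T.~Shioya, \emph{Metric measure geometry}, IRMA Lect. Math. Theor. Phys. \textbf{25}, EMS, 2016.

\bibitem{SY} T.~Shioya and S.~Yokota, \emph{Hopf quotients of the infinite-dimensional Gaussian pyramid}, arXiv:2609.07030.

\bibitem{T} B.~Tsirelson, \emph{Nonclassical stochastic flows and continuous products}, Probab. Surv. \textbf{1} (2004), 173--298.

\end{thebibliography}

\end{document}
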